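\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Koszul duality with respect to standard modules]{Necessary and sufficient conditions for Koszul duality with respect to standard modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\newtheorem*{defin}{Definition}

\newcommand{\G}{\Gamma}
\renewcommand{\L}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\op}{\mathrm{op}}
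\newcommand{\gsh}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We characterize the quasi-hereditary algebras that are Koszul with respect to their standard modules $\Delta$. For algebras with duality, they are the standard Koszul algebras whose relations are homogeneous in the number of ascending arrows. For any standard Koszul algebra with duality, we prove that the extension algebra of $\Delta$ is Koszul if and only if it is formal. For the principal block of category $\mathcal O$ this happens exactly when all simple factors have type $A_1$, $A_2$, $A_3$, $B_2$ or $G_2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\L$ be a quasi-hereditary algebra, $\Delta$ the direct sum of its standard modules, and $\G=\Ext^*_\L(\Delta,\Delta)$. Ovsienko suggested that in good cases there is an equivalence $\mathcal D^b(\gr\L)\to\mathcal D^b(\gr\G)$ taking standard modules to projective modules and costandard modules to simple modules, and that $\G$ is then Koszul. Drozd and Mazorchuk \cite{DM} realized a version of this under conditions involving a height function. Madsen \cite[Theorems 4.1 and 4.4]{Mad} placed it within generalized Koszul duality. He proved that a standard Koszul algebra with duality is Koszul with respect to $\Delta$, and that $\G$ is Koszul, provided there is a function $h$ with
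\begin{equation}
[(\Delta_j)_l:S_i]=0\quad\text{whenever } h(i)\neq h(j)-l.\tag{H}
\end{equation}
Li \cite{Li} gave a sufficient condition for $\G$ to be Koszul in a generalized sense, and Thuresson \cite{Thu} treated dual extension algebras.

In this paper we replace these sufficient conditions by necessary and sufficient ones. Call an arrow $i\to j$ of the quiver of $\L$ \emph{ascending} if $i<j$. A quadratic algebra satisfies \emph{condition} (B) if its relations are homogeneous in the number of ascending arrows. This can be read off from a presentation, and it is strictly weaker than (H).

\begin{thmA}[Theorems \ref{one} and \ref{two}]
Let $\L$ be a quasi-hereditary algebra.
\begin{itemize}
\item[(a)] $\L$ is Koszul with respect to $\Delta$ for some grading if and only if the $A_\infty$-algebra $\G$ is formal and $\dim\End_\L(\Delta)=\dim\Delta$.
\item[(b)] Both $\L$ and $\L^{\op}$ are Koszul with respect to their standard modules if and only if $\L$ is standard Koszul and satisfies {\rm(B)}.
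\end{itemize}
\end{thmA}

No grading or duality is assumed in advance. For an algebra with duality, part (b) describes exactly when the conclusion of Madsen's main theorem holds. Ovsienko's equivalence exists for a larger class of algebras, which we also determine.

\begin{thmB}[Proposition \ref{grading} and Corollary \ref{dual}]
Let $\L$ be a quasi-hereditary algebra with duality. Ovsienko's equivalence exists for some $\Z$-grading of $\L$ if and only if $\G$ is formal, and in that case $\G$ is Koszul. Conversely, if $\L$ is standard Koszul and $\G$ is Koszul, then $\G$ is formal.
\end{thmB}

Examples \ref{square} and \ref{nonformal} show that neither the duality nor the standard Koszul hypothesis can be dropped.

\begin{thmC}[Theorem \ref{catO}]
Let $\L$ be the algebra of the principal block of category $\mathcal O$ for a complex semisimple Lie algebra $\mathfrak g$. Then $\G$ is formal if and only if it is Koszul, if and only if every simple factor of $\mathfrak g$ has type $A_1$, $A_2$, $A_3$, $B_2$ or $G_2$. The algebra $\L$ is Koszul with respect to $\Delta$ if and only if every simple factor has rank at most $2$.
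\end{thmC}

Thus $\mathfrak{sl}_4$ realizes Ovsienko's idea, although it lies outside the scope of \cite{DM} and \cite{Mad}. Theorems A and B also apply to singular and parabolic blocks, but we do not classify those.

Section 1 fixes notation. In section 2 we relate formality to gradings, and in section 3 we study condition (B). Section 4 concerns Koszulity of $\G$, and section 5 treats category $\mathcal O$.

\section{Quasi-hereditary algebras and their extension algebras}

Let $\Bbbk$ be a field and $D=\Hom_\Bbbk(-,\Bbbk)$. Throughout, $\L=K\oplus J$ is a finite dimensional $\Bbbk$-algebra with radical $J$, where $K=\Bbbk e_1\oplus\dots\oplus\Bbbk e_r$ is spanned by orthogonal idempotents. We assume that $\L$ is quasi-hereditary for the order $1<\dots<r$. We write $S_i$, $P_i=\L e_i$, $\Delta_i$, $\nabla_i$ for the simple, projective, standard and costandard left modules, and $\Delta_i^{\op}=D\nabla_i$ for the standard right modules. Omitting the index means taking the direct sum. A \emph{duality} is a $\Bbbk$-linear contravariant self-equivalence of $\fmod\L$ fixing every $S_i$. It yields an isomorphism $\L\cong\L^{\op}$ fixing the $e_i$.

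We use the following standard facts \cite{DR}.
\begin{itemize}
\item[(Q1)] $\Ext^*(\Delta_i,\Delta_j)$ is $0$ for $i>j$ and $\Bbbk$ for $i=j$. The space $\Ext^*(\Delta_i,\nabla_j)$ is $0$ for $i\ne j$, and is $\Bbbk$ in degree $0$ for $i=j$. The $\Delta_i$ generate $\mathcal D^b(\fmod\L)$.
\item[(Q2)] Let $I_j=\L(e_j+\dots+e_r)\L$. Multiplication induces isomorphisms $\Delta_j\otimes_\Bbbk\Delta_j^{\op}\cong I_j/I_{j+1}$.
\item[(Q3)] $P_i$ is obtained from $\Delta_i$ by taking universal extensions by $\Delta_{i+1},\dots,\Delta_r$ in turn.
\end{itemize}

In a grading of $\L$ the $e_i$ always have degree $0$. For nonnegative gradings this can be arranged by an inner automorphism. The modules $P_i$, $\Delta_i$, $\Delta_i^{\op}$ are graded with their tops in degree $0$, and $(M\gsh m)_l=M_{l-m}$. The category of finite dimensional graded modules is $\gr\L$.

A nonnegatively graded algebra with degree zero part $K$ is \emph{Koszul} if $K$ has a linear projective resolution. An ungraded algebra is Koszul if it has such a grading. In that case it is quadratic, and its Yoneda algebra is quadratic and generated in degree one \cite{BGS}. The algebra $\L$ is \emph{standard Koszul} if it is nonnegatively graded with $\L_0=K$ and both $\Delta$ and $\Delta^{\op}$ have linear projective resolutions. Such an algebra is Koszul \cite[Theorem 1.4]{ADL}.

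Put
$$\G=\Ext^*_\L(\Delta,\Delta),\qquad E=\Ext^*_\L(\nabla,\nabla),$$
with composition as product. We use right $\G$-modules. We write $\G^n$ for the part of cohomological degree $n$, and $\G_+$ for the radical. By (Q1), $\G$ is directed: $\G_+=\bigoplus_{i<j}e_j\G e_i$. Passing to $\L^{\op}$ interchanges $\G$ and $E^{\op}$.

We call $\G$ \emph{formal} if the dg endomorphism algebra of a projective resolution of $\Delta$ is quasi-isomorphic to its cohomology, and similarly for $E$. If $\L$ has a duality, then $E\cong\G^{\op}$, and $E$ is formal if and only if $\G$ is.

\section{Formality and $T$-Koszul algebras}

A graded module $T$ is \emph{graded self-orthogonal} if $\Ext^n_{\gr\L}(T,T\gsh m)=0$ for $n\neq m$.

\begin{defin}[\cite{Adv}]
Let $\L$ be nonnegatively graded with $\gldim\L_0<\infty$, and let $T$ be a graded module concentrated in degree $0$. Then $\L$ is \emph{Koszul with respect to $T$} if $T$ is a tilting $\L_0$-module and is graded self-orthogonal over $\L$.
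\end{defin}

We say that $\L$ is \emph{$\Delta$-Koszul} if it is Koszul with respect to $\Delta$ for some grading. By \emph{Ovsienko's equivalence} we mean an equivalence as in part (c) below. The implications from (b) are known, compare \cite{Adv,Mad}. The point is that formality produces a grading.

\begin{prop}\label{grading}
The following are equivalent.
\begin{itemize}
\item[(a)] $\G$ is formal.
\item[(b)] $\L$ has a $\Z$-grading for which $\Delta$ is graded self-orthogonal.
\item[(c)] $\L$ has a $\Z$-grading for which there is a triangle equivalence $\mathcal D^b(\gr\L)\to\mathcal D^b(\gr\G)$ sending $\Delta_i\gsh m[m]$ to $e_i\G\gsh{-m}$ for all $i$ and $m$.
\end{itemize}
The equivalence in {\rm(c)} sends costandard modules to simple modules.
\end{prop}

\begin{proof}
Both (b) and (c) say that the objects $\Delta_i\gsh m[m]$ form a tilting family. So they are equivalent by the Rickard--Keller theorem \cite[9.2]{Kel}. The last assertion follows from (Q1).

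(b)$\Rightarrow$(a). Take a graded projective resolution $P^\bullet$ of $\Delta$, and let $A^{n,m}$ be the space of maps $P^\bullet\to P^\bullet\gsh m$ of cohomological degree $n$. The cohomology of $A=\bigoplus A^{n,m}$ lies on the diagonal $n=m$. The $A^{n,m}$ with $n<m$ and the cocycles on the diagonal span a dg subalgebra. It maps quasi-isomorphically to both $A$ and $\G$.

(a)$\Rightarrow$(b). Give $\G$ an internal grading with $\G^n$ in degree $-n$. Let $\mathcal D$ be the perfect derived category of internally graded dg $\G$-modules, and put $Q_i=e_i\G$. Then
\begin{equation}\label{diag}
\Hom_{\mathcal D}(Q_i,Q_j\gsh m[n])=0\quad\text{for } n\neq m.
\end{equation}
Formality identifies $\mathcal D^b(\fmod\L)$ with the perfect derived category of the dg algebra $\G$. Forgetting the internal grading therefore gives an exact functor $F\colon\mathcal D\to\mathcal D^b(\fmod\L)$ with $FQ_i=\Delta_i$ and
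$$\bigoplus_m\Hom_{\mathcal D}(M,N\gsh m)\cong\Hom(FM,FN).$$
In particular $\Hom(FM,\Delta_j[1])$ has a basis of maps coming from $\mathcal D$, so the universal extension of $FM$ by $\Delta_j$ lifts to $\mathcal D$. By (Q3), $P_i=F\tilde P_i$, where $\tilde P_i$ is an iterated extension of $Q_i$ by objects $Q_j\gsh m$ with $j>i$.

Put $\tilde P=\bigoplus_i\tilde P_i$. The objects $\tilde P_i\gsh m$ generate $\mathcal D$. Moreover $\Hom(\tilde P,\tilde P\gsh m[n])=0$ for $n\ne0$, and $\bigoplus_m\Hom(\tilde P,\tilde P\gsh m)=\L^{\op}$. This grades $\L$, and \cite[9.2]{Kel} gives an equivalence $\mathcal D\to\mathcal D^b(\gr\L)$ with $\tilde P_i\gsh m\mapsto P_i\gsh m$. It sends $Q_j$ to the module $\bigoplus_l\Hom(\tilde P\gsh l,Q_j)=\Delta_j$, whose top has degree $0$. Likewise it sends $Q_j\gsh m$ to $\Delta_j\gsh m$. Now (b) follows from \eqref{diag}.
\end{proof}

\begin{lem}\label{zero}
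Suppose $\L$ is $\Z$-graded, and $\Delta$ is graded self-orthogonal and concentrated in degree $0$. Then the grading is nonnegative, the projection $\L\to\Delta$ is bijective on $\L_0$, and $\L$ is Koszul with respect to $\Delta$.
\end{lem}

\begin{proof}
By (Q2), $P_i$ has a filtration by modules $\Delta_j\gsh a$. Since $\Ext^1_{\gr\L}(\Delta\gsh a,\Delta\gsh b)=0$ unless $b=a+1$, we can reorder it so that the shifts increase weakly from top to bottom. The factors with the least shift then form a direct sum which is a quotient of $P_i$. As $P_i$ has simple top, this quotient is $\Delta_i$. All other factors have positive shift, which proves the first two assertions. So $\Delta\cong\L_0$ is a tilting $\L_0$-module. Finally $\L_0$ is directed, and hence has finite global dimension.
\end{proof}

\begin{thm}\label{one}
$\L$ is $\Delta$-Koszul if and only if $\G$ is formal and $\dim\End_\L(\Delta)=\dim\Delta$.
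\end{thm}

\begin{proof}
If $\L$ is $\Delta$-Koszul, then $\G$ is formal by Proposition \ref{grading}. By Lemma \ref{zero}, $\End_\L(\Delta)=\End_{\L_0}(\L_0)$ has dimension $\dim\Delta$.

Conversely, choose a grading as in Proposition \ref{grading}(b). The projection $\L\to\Delta$ induces an injection $\End_\L(\Delta)\to\Hom_\L(\L,\Delta)=\Delta$ of graded spaces, and it is bijective by hypothesis. Every endomorphism of $\Delta$ has degree $0$ by self-orthogonality. So $\Delta$ is concentrated in degree $0$, and Lemma \ref{zero} applies.
\end{proof}

\section{Ascending and descending arrows}

Let $\L$ be standard Koszul, and write $\L=T_K(\L_1)/(R)$ with $R\subseteq\L_1\otimes_K\L_1$. The quiver of $\L$ has no loops, so $\L_1=U\oplus V$, where
$$U=\bigoplus_{i<j}e_j\L_1e_i,\qquad V=\bigoplus_{i>j}e_j\L_1e_i$$
are spanned by the ascending and the descending arrows. Our condition is
\begin{equation}
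R=\bigl(R\cap (U\otimes U)\bigr)\oplus\bigl(R\cap(U\otimes V\oplus V\otimes U)\bigr)\oplus\bigl(R\cap (V\otimes V)\bigr).\tag{B}
\end{equation}
It does not depend on the choice of Koszul grading, since $\L\cong\bigoplus_n J^n/J^{n+1}$.

In the setting of \cite{Mad}, condition (H) forces ascending arrows to raise $h$ by $1$ and descending arrows to lower it by $1$ \cite[Lemma 3.1]{Mad}. The end points of a path of length two then determine its number of ascending arrows. So (H) implies (B).

The factorization in the next lemma is a triangular decomposition in the sense of K\"onig \cite{Koe}.

\begin{lem}\label{tri}
Let $\L$ be graded by $\mathbb N^2$, and put $C=\L_{0,*}$ and $B=\L_{*,0}$. Suppose that $\L\to\Delta$ is bijective on $C$ and that $\L\to\Delta^{\op}$ is bijective on $B$. Then $\L_{0,0}=K$. Moreover, $\Delta$ is graded self-orthogonal for the first grading if and only if it has a linear projective resolution for the total grading.
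\end{lem}

\begin{proof}
We have $e_jCe_i=0$ for $j>i$, $e_jBe_i=0$ for $j<i$, and $e_iCe_i=\Bbbk e_i$. Hence $\L_{0,0}=B\cap C=K$.

By (Q2), multiplication maps $Ce_j\otimes e_jB$ bijectively onto $I_j/I_{j+1}$. So $C\otimes_KB\cong\L$. Thus $\L$ is a projective right $B$-module, and $\L\otimes_BK=\L/\L_{\geq1,*}=\Delta$.

Let $B\otimes_KW^\bullet$ be a minimal graded projective resolution of $K$ over $B$. Then $\L\otimes_KW^\bullet$ is a minimal projective resolution of $\Delta$, and each $W^n$ has second degree $0$. The differentials have entries in $\L_{\geq1,0}$, which annihilates $\Delta$. Therefore $\Ext^n_\L(\Delta,\Delta)=\Hom_K(W^n,\Delta)$. Every simple module occurs in $\Delta$, and $\Delta$ has first degree $0$. So both conditions say that $W^n$ has first degree $n$ for all $n$.
\end{proof}

\begin{thm}\label{two}
The following are equivalent.
\begin{itemize}
\item[(a)] Both $\L$ and $\L^{\op}$ are $\Delta$-Koszul.
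\item[(b)] $\L$ has a grading for which it is standard Koszul and satisfies {\rm(B)}.
\end{itemize}
In this case $\L$ is Koszul with respect to $\Delta$ for the grading with $\deg U=1$ and $\deg V=0$. In particular, an algebra with duality is $\Delta$-Koszul if and only if {\rm(b)} holds.
\end{thm}

\begin{proof}
(b)$\Rightarrow$(a). By (B), $\L$ is bigraded with $U$ in degree $(1,0)$ and $V$ in degree $(0,1)$. The kernels of $\L\to\Delta$ and $\L\to\Delta^{\op}$ are generated in total degree $1$, so they equal $\L U$ and $V\L$.

We claim that $UV\subseteq VU$. Let $x\in e_jUVe_i$. If $j\geq i$, then $x$ vanishes in $\Delta_i$, because $S_j$ does not occur in the radical of $\Delta_i$. So $x\in\L U$. If $j<i$, then similarly $x$ vanishes in $\Delta_j^{\op}$, so $x\in V\L$. Both $\L U$ and $V\L$ have $VU$ as their part of degree $(1,1)$, and the claim follows.

Hence $\L_{a,b}=V^bU^a$. This gives $\L U=\L_{\geq1,*}$ and $V\L=\L_{*,\geq1}$. Now Lemmas \ref{tri} and \ref{zero}, applied to $\L$ and to $\L^{\op}$, give (a).

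(a)$\Rightarrow$(b). We first make the two gradings compatible. They correspond to homomorphisms $\mathbb G_m\to\operatorname{GL}(\L)$ whose images consist of algebra automorphisms fixing the $e_i$. These images generate a connected linear algebraic group $G$ defined over $\Bbbk$. The maximal split tori of $G$ are conjugate under $G(\Bbbk)$ \cite[2.2.7 and 15.2.6]{Spr}. After transporting the second grading by an element of $G(\Bbbk)$, we may therefore assume that the two homomorphisms commute. They then define an $\mathbb N^2$-grading.

By Lemma \ref{zero}, this bigrading satisfies the hypotheses of Lemma \ref{tri}. So $\Delta$ and $\Delta^{\op}$ have linear resolutions for the total grading, and $\L$ is standard Koszul. Since $\L_{1,0}\subseteq B$ and $\L_{0,1}\subseteq C$, we have $U=\L_{1,0}$ and $V=\L_{0,1}$. Thus $R$ is bihomogeneous, which is (B).
\end{proof}

\begin{example}
Take ascending arrows $1\to2$, $2\to3$, $1\to3$ and their reverses. Impose that a descending arrow followed by an ascending arrow is zero. This algebra is quasi-hereditary with duality. It is standard Koszul, since $\Delta_i$ has the resolution $0\to\bigoplus_{j>i}P_j\gsh1\to P_i$. The relations are monomial, so (B) holds. But $S_1$ occurs in $\Delta_3$ in degrees $1$ and $2$, so no function satisfies (H).
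\end{example}

\section{Koszulity of the extension algebra}

We use the Koszul duality between the $A_\infty$-algebras $\G$ and $E$, compare \cite{BK}. Fix a $\Z$-grading of $\L$. Choose a minimal model $(\G,m_2,m_3,\dots)$ over $K$ whose operations preserve the internal grading. Let
$$Y=\bigoplus_pY_p,\qquad Y_p=\Ext^p_\G(K,K),$$
be the Yoneda algebra of the associative algebra $\G$. It is formed with the Koszul sign rule; these signs do not affect generation or Koszulity. Note that $Y_1=D(\G_+/\G_+^2)$.

\begin{lem}\label{bar}
There is a finite multiplicative spectral sequence from $Y$ to $E$ with the following properties.
\begin{itemize}
\item[(i)] A class in $Y_p$ dual to tensors $a_1\otimes\dots\otimes a_p$ with $a_s\in\Ext^{n_s}_{\gr\L}(\Delta,\Delta\gsh{l_s})$ contributes to $\Ext^{p-\sum n_s}_{\gr\L}(\nabla,\nabla\gsh{-\sum l_s})$.
\item[(ii)] Differentials raise $p$ by at least $2$, and the one raising it by $2$ is induced by $m_3$.
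\item[(iii)] If $\G$ is formal, then $E\cong Y$ as algebras.
\end{itemize}
\end{lem}

\begin{proof}
The functor $\mathbb R\Hom(\Delta,-)$ identifies the derived category of $\L$ with that of $A_\infty$-modules over $\G$. By (Q1), it sends $\nabla_i$ to a module with one-dimensional cohomology. Its minimal model is the simple module at $i$, because $e_i\G_+^{\otimes p}e_i=0$ for $p\geq1$. So $E$ is the cohomology of the dual of the bar construction $\bigoplus_p(\G_+[1])^{\otimes_Kp}$; see \cite{LPWZ}. Filtering by $p$ gives (i) and (ii).

For (iii), use a grading as in Proposition \ref{grading}(b). Then $m_n=0$ for $n\geq3$, since $m_n$ has cohomological degree $2-n$ and internal degree $0$.
\end{proof}

The next theorem is an analogue of Berglund's result that formal and coformal spaces are Koszul \cite{Ber}. The count of generators in the proof goes back to \cite[Section 2.4]{DM}.

\begin{thm}\label{formal}
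Suppose $\G$ and $E$ are both formal. Then they are Koszul, each is the Yoneda algebra of the other, and both are generated in cohomological degrees $0$ and $1$. Moreover,
\begin{equation}\label{gens}
\dim e_j(\G_+/\G_+^2)^ne_i=\dim e_i(E_+/E_+^2)^{1-n}e_j .
\end{equation}
\end{thm}

\begin{proof}
Lemma \ref{bar}(iii), applied to $\L$ and $\L^{\op}$, gives $E\cong\Ext^*_\G(K,K)$ and $\G\cong\Ext^*_E(K,K)$. The degree one part of a Yoneda algebra injects into its space of indecomposables. Hence
$$\dim E_+/E_+^2\geq\dim\Ext^1_\G(K,K)=\dim\G_+/\G_+^2\geq\dim\Ext^1_E(K,K)=\dim E_+/E_+^2 .$$
Equality holds throughout, so both Yoneda algebras are generated by $\Ext^1$.

Grade $\G$ by the homological degree over $E$. Then $\G$ is generated in degree $1$, so $Y_1$ has internal degree $1$. Consequently $Y_p=Y_1^p$ has internal degree $p$, and $\G$ is Koszul. The same argument applies to $E$.

Formula \eqref{gens} follows from $Y_1\cong E_+/E_+^2$ and Lemma \ref{bar}(i). Neither algebra has elements of negative cohomological degree, so both sides vanish unless $n\in\{0,1\}$.
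\end{proof}

We now recover the conclusions of \cite[Corollary 4.3 and Theorem 4.4]{Mad} without a duality or a height function.

\begin{cor}
Let $\L$ be standard Koszul and satisfy {\rm(B)}. Grade $\L$ by the number of ascending arrows. Then $\L\cong[\Ext^*_\G(D\Delta,D\Delta)]^{\op}$, there is an equivalence $\mathcal D^b(\gr\L)\to\mathcal D^b(\gr\G)$, and $\G$ and $E$ are mutually dual Koszul algebras.
\end{cor}

\begin{proof}
If an algebra is Koszul with respect to $T$, it is opposite to the extension algebra of $DT$ over $\Ext^*(T,T)$ \cite[Theorem 4.2.1]{Adv}. So the isomorphism follows from Theorem \ref{two}. By Theorem \ref{two} and Proposition \ref{grading}, the equivalence exists and both $\G$ and $E$ are formal. Now apply Theorem \ref{formal}.
\end{proof}

For the converse of Theorem \ref{formal}, let $\L$ be standard Koszul. Assign the \emph{weight} $2n-m$ to $\Ext^n_{\gr\L}(\Delta,\Delta\gsh m)$ and to $\Ext^n_{\gr\L}(\nabla,\nabla\gsh m)$. Write $\G_w$ and $E_w$ for the parts of weight $w$.

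The $n$th term of the resolution of $\Delta$ is generated in degree $n$. So a class in $\Ext^n_{\gr\L}(\Delta,\Delta\gsh m)$ sends the generators into the part of $\Delta$ of degree $d=n-m\geq0$, and has weight $n+d$. Hence $\G_+$ has positive weights, and dually so does $E_+$. The operation $m_n$ changes weight by $4-2n$. In Lemma \ref{bar}, a class in $Y_p$ dual to tensors of total weight $w$ has weight $2p-w$, and all differentials raise weight by $2$.

\begin{thm}\label{koszul}
Let $\L$ be standard Koszul. Then $\G$ and $E$ are both formal if and only if they are both Koszul. In this case they are generated in weight $1$.
\end{thm}

\begin{proof}
One implication is Theorem \ref{formal}. Assume that $\G$ and $E$ are Koszul. In particular $Y_p=Y_1^p$.

\emph{Step 1: $\G$ and $E$ are generated in weight $1$.} Suppose $e_j(\G_+/\G_+^2)e_i$ has a nonzero part of weight $w\geq2$, with $j-i$ minimal. A nonzero dual class $\xi\in e_iY_1e_j$ has weight $2-w\le0$. It is not a boundary, by Lemma \ref{bar}(ii). Its differentials have weight $4-w\leq2$ and lie in subquotients of $e_iY_pe_j$ with $p\geq3$. But $e_iY_pe_j$ is spanned by products of $p$ elements of $Y_1$ belonging to shorter intervals. By minimality each factor has weight $1$, so $e_iY_pe_j$ has weight $p\geq3$. Hence $\xi$ survives, which contradicts the positivity of weights in $E_+$. The assertion for $E$ follows by passing to $\L^{\op}$.

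So the weight gradings on $\G$ and $E$ are Koszul gradings, and $Y_p$ has weight $p$. The spectral sequence has only one possible differential, a derivation $d\colon Y_p\to Y_{p+2}$. Each weight occurs in a single filtration degree, so $E\cong H(Y,d)$ as graded algebras.

\emph{Step 2: $d=0$.} Otherwise choose $i<j$ with $d(e_iY_1e_j)\neq0$ and $j-i$ minimal. For proper subintervals $[a,b]$ of $[i,j]$, the derivation $d$ vanishes on $e_aYe_b$. So $E$ and $Y$ have the same generators and the same quadratic relations on these subintervals.

In a directed quadratic algebra, the degree $3$ part between $i$ and $j$ is determined by the generators and relations on proper subintervals. Since $E$ and $Y$ are both quadratic, $\dim e_iE_3e_j=\dim e_iY_3e_j$. However, $e_iE_3e_j$ is a subspace of $e_iY_3e_j/d(e_iY_1e_j)$, which has smaller dimension. This is a contradiction.

\emph{Step 3: formality.} The Koszul bimodule resolution of $\G$ has terms $\G\otimes DY_n\otimes\G$, where $DY_n\subseteq\G_1^{\otimes n}$, and it embeds in the bar resolution. So a Hochschild $n$-cocycle is a coboundary if its restriction to $DY_n$ vanishes. For a cocycle of weight $4-2n$, this restriction is a $K$-bimodule map $DY_n\to\G_{4-n}$. It vanishes for $n>4$. It also vanishes for $n=4$, because $\G$ is directed. The restriction of $m_3$ is, up to sign, the transpose of $d\colon Y_1\to Y_3$, so it vanishes by Step 2.

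We now use Kadeishvili's obstruction argument \cite{Kad}. The first nonzero higher product is a Hochschild cocycle. If it is a coboundary, a homogeneous $A_\infty$-isomorphism removes it without changing the lower products. Thus we can remove $m_3,m_4,\dots$ in turn. The process stops, because $\G_+^{\otimes n}=0$ for $n\geq r$. So $\G$ is formal, and by symmetry so is $E$.
\end{proof}

Since a duality identifies $E$ with $\G^{\op}$, Theorems \ref{formal} and \ref{koszul} give the following.

\begin{cor}\label{dual}
Let $\L$ have a duality.
\begin{itemize}
\item[(a)] If $\G$ is formal, then $\G$ is Koszul with Yoneda algebra $\G^{\op}$. It is generated in cohomological degrees $0$ and $1$, with equally many generators of the two degrees between any two vertices.
\item[(b)] If $\L$ is standard Koszul, then $\G$ is formal if and only if it is Koszul. In this case $\G$ is generated in weight $1$.
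\end{itemize}
\end{cor}

\begin{example}\label{square}
Let $\L$ be the commutative square with paths $1\to2\to3$ and $1\to4\to3$. Then $\Delta_i=S_i$ for $i\leq3$, and $\Delta_4=P_4$. The algebra is standard Koszul and does not satisfy (B).

The resolutions $0\to P_3\to P_2\oplus P_4\to P_1$ of $\Delta_1$ and $0\to P_3\to P_2$ of $\Delta_2$ show that $\G$ is the path algebra of a linearly oriented quiver of type $A_4$, modulo the path of length three. So $\G$ is not Koszul. It is formal, since $m_3$ takes values in $e_4\G e_1=0$. Also $\dim\End(\Delta)=5=\dim\Delta$, so $\L$ is $\Delta$-Koszul by Theorem \ref{one}. Hence the two-sided hypotheses in Theorems \ref{two} and \ref{formal} are needed.
\end{example}

\begin{example}\label{nonformal}
Take arrows $u_i\colon i\to i+1$ and $v_i\colon i+1\to i$ for $i=1,2,3$, with relations
$$u_1v_1=v_2v_3u_3u_2,\qquad u_2v_2=0,\qquad u_3v_3=0 .$$
The left hand sides do not overlap, so the paths of the form $v\cdots vu\cdots u$ form a basis. The algebra is quasi-hereditary, with a duality exchanging $u_i$ and $v_i$. There are exact sequences $0\to P_{i+1}\to P_i\to\Delta_i\to0$, and the $u_i$ annihilate $\Delta$.

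It follows that $\dim\End(\Delta)=\dim\Delta$. It also follows that $\G$ is generated by elements $y_i\in\Hom(\Delta_i,\Delta_{i+1})$ and $x_i\in\Ext^1(\Delta_i,\Delta_{i+1})$, with relations $x_{i+1}x_i=x_{i+1}y_i=0$. Being quadratic monomial, $\G$ is Koszul.

On the other hand, $\L$ is not Koszul. Any other choice of arrows between $1$ and $2$ has the form $au_1$, $v_1b$ with $a,b$ units of $e_2\L e_2$. Their product $au_1v_1b$ is a nonzero element of $J^3$, so it cannot be homogeneous of degree $2$ in a Koszul grading. By Theorems \ref{two} and \ref{one}, $\G$ is not formal.
\end{example}

\section{Category $\mathcal O$}

Let $\L$ be the basic algebra of the principal block of category $\mathcal O$ for a complex semisimple Lie algebra $\mathfrak g$ with Weyl group $W$. It is standard Koszul with duality \cite{BGS,ADL}. Index the Verma modules by $W$ so that $[\Delta_y:S_x]\neq0$ exactly when $x\leq y$ in the Bruhat order. For $x\le y$, put $\ell=\ell(y)-\ell(x)$, and let $R_{x,y}(q)$ be the Kazhdan--Lusztig $R$-polynomial. We need the following known results.

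\begin{itemize}
\item[(O1)] For $x\le y$, the space $\Hom(\Delta_x,\Delta_y)$ is one-dimensional, and its nonzero elements are injective \cite{Hum}.
\item[(O2)] $\sum_{n,m}(-1)^n\dim\Ext^n_{\gr\L}(\Delta_x,\Delta_y\gsh m)\,v^m=v^\ell R_{x,y}(v^{-2})$; see \cite{KM}.
\item[(O3)] In type $A_3$, all of $\Ext^*(\Delta_x,\Delta_y)$ has weight $\ell$ \cite[Theorem 19]{KM}.
\item[(O4)] The open Richardson variety $X$ attached to $x\le y$ is smooth of dimension $\ell$ and has $R_{x,y}(q)$ points over $\mathbb F_q$. We have $\Ext^n(\Delta_x,\Delta_y)\cong H_c^{n+\ell}(X)$; see \cite{RSW,ES}.
\item[(O5)] If $\ell=2e$, then $X$ has the curious Lefschetz property \cite{GLS}. That is, $H^k(X)=\bigoplus_pH^{k,(p,p)}$, and there is a class $\gamma\in H^{2,(2,2)}$ such that multiplication by $\gamma^{e-p}$ maps $H^{k,(p,p)}$ isomorphically onto $H^{k+2e-2p,(2e-p,2e-p)}$ for $p\leq e$.
\end{itemize}

We first compute three $R$-polynomials. Write $R_{x,y}(q)=q^{\ell/2}\tilde R_{x,y}(q^{1/2}-q^{-1/2})$, and let $c_p$ be the absolute value of the coefficient of $q^{\ell-p}$ in $R_{x,y}$. If $\tilde R_{x,y}(t)=\sum_ja_jt^{\ell-2j}$, then
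$$c_p=\Bigl|\sum_j(-1)^ja_j\binom{\ell-2j}{p-j}\Bigr|.$$

\begin{lem}\label{table}
Number the simple reflections of $A_4$ and $B_3$ consecutively, with $s_2s_3$ of order $4$ in $B_3$. In $D_4$, let $s_2$ be the central node. For $x$ the identity and $y$ given by the indicated reduced word, we have:
$$\begin{array}{c|c|l|c|c}
W&y&\tilde R_{x,y}(t)&c_2&c_4\\ \hline
A_4&1213214321&t^{10}+6t^8+10t^6+5t^4+t^2&7&5\\
B_3&12132132&t^8+5t^6+6t^4+2t^2&4&2\\
D_4&13421342&t^8+4t^6+3t^4+t^2&7&6
\end{array}$$
\end{lem}

\begin{proof}
Normalize the Hecke algebra by $H_s^2=1-tH_s$. For a word $\alpha$, let $\rho(\alpha)$ be the coefficient of $1$ in the corresponding product of the elements $H_s^{-1}=H_s+t$. For a reduced word of $y$, this is $\tilde R_{x,y}(t)$. The function $\rho$ is invariant under braid moves and cyclic rotation. It satisfies
$$\rho(\alpha ss)=\rho(\alpha)+t\rho(\alpha s),\qquad\rho(\alpha s)=t\rho(\alpha)\ \text{ if $s$ does not occur in $\alpha$}.$$
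Put $f_n=\rho(s^n)$, so that $f_2=t^2+1$, $f_4=t^4+3t^2+1$ and $f_6=t^6+5t^4+6t^2+1$.

In type $A_4$, remove the letter $4$, use $321321=232121$, and remove the letter $3$. This gives
$$\rho(y)=t^2\rho(12122121)=t^2\rho(11112112)=t^2(f_2f_4+t^2f_6).$$

Direct computation gives $\rho(3232)=t^4+2t^2$, whether $s_2s_3$ has order $3$ or $4$. In both cases, therefore,
$$\rho(132132)=\rho(321232)=t\rho(32232)=t^2\bigl(f_2+\rho(3232)\bigr)=t^2f_4.$$
In type $B_3$, rotate $y$ to $21213213=12113213$, and then to $11321312=11321132$. Expanding the two squares gives
$$\rho(y)=(1+2t^2)\rho(3232)+t^2\rho(132132)=(1+2t^2)(t^4+2t^2)+t^4f_4.$$
In type $D_4$,
$$\rho(y)=t\rho(3422342)=t\rho(34342)+t^2\rho(342342)=t^2f_2^2+t^4f_4.\qedhere$$
\end{proof}

Condition (d) below is the Gabber--Joseph formula. Its first counterexamples are due to Boe \cite{Boe}, and further ones appear in \cite{KM}.

\begin{thm}\label{catO}
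The following are equivalent.
\begin{itemize}
\item[(a)] $\G$ is formal.
\item[(b)] $\G$ is Koszul.
\item[(c)] $\Ext^*(\Delta_x,\Delta_y)$ has weight $\ell(y)-\ell(x)$ for all $x\leq y$.
\item[(d)] $R_{x,y}(q)=\sum_n(-1)^n\dim\Ext^n(\Delta_x,\Delta_y)\,q^{\ell-n}$ for all $x\leq y$.
\item[(e)] Every simple factor of $\mathfrak g$ has type $A_1$, $A_2$, $A_3$, $B_2$ or $G_2$.
\end{itemize}
Moreover, $\L$ is $\Delta$-Koszul if and only if every simple factor has rank at most $2$.
\end{thm}

\begin{proof}
Conditions (a) and (b) are equivalent by Corollary \ref{dual}(b).

(a)$\Rightarrow$(c). By (O1), generators of $\G$ of cohomological degree $0$ occur only for covering pairs of the Bruhat order. By Corollary \ref{dual}, the same then holds for all generators, and they have weight $1$. This gives (c).

(c)$\Rightarrow$(a). Under (c), the source and target of $m_n$ have the same weight. Since $m_n$ changes weight by $4-2n$, it vanishes for $n\geq3$.

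(c)$\Rightarrow$(d). Substitute $m=2n-\ell$ in (O2).

(d)$\Rightarrow$(e). Let $\ell\geq6$ be even, and put $b_p=\sum_k\dim H^{k,(p,p)}(X)$. Counting points and using Poincar\'e duality, we have
$$R_{x,y}(q)=\sum_{k,p}(-1)^k\dim H^{k,(p,p)}(X)\,q^{\ell-p}.$$
So $c_p\leq b_p$. By (d) and (O4), $\sum c_p=\sum b_p$, and hence $c_p=b_p$ for all $p$. By (O5), multiplication by $\gamma$ is injective on each $H^{k,(2,2)}$. Therefore $c_2\leq c_4$.

If (e) fails, then $W$ has a standard parabolic subgroup of type $A_4$, $B_3$ or $D_4$. The $R$-polynomials of this subgroup are also $R$-polynomials of $W$, so Lemma \ref{table} contradicts $c_2\le c_4$.

(e)$\Rightarrow$(c). By the K\"unneth formula we may assume that $\mathfrak g$ is simple. Type $A_3$ is (O3). In rank at most $2$, all nonzero Kazhdan--Lusztig polynomials equal $1$. So $P_z$ occurs in the resolution of $\Delta_x$ only in position $\ell(z)-\ell(x)$, and $S_z$ occurs in $\Delta_y$ only in degree $\ell(y)-\ell(z)$. This gives (c).

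It remains to prove the last assertion. If all factors have rank at most $2$, the length function satisfies (H), so $\L$ is $\Delta$-Koszul. Conversely, let $\L$ be $\Delta$-Koszul. By Theorem \ref{one}, condition (e) holds and $[\Delta_y:S_x]=\dim\Hom(\Delta_x,\Delta_y)\leq1$ for all $x,y$. This excludes factors of type $A_3$, where a multiplicity $2$ occurs.
\end{proof}

We end with a parabolic family. Non-formality in this family has been studied before \cite{KS,MS}; see also the introduction of \cite{ES}. Corollary \ref{dual} decides it without computing any higher product.

\begin{example}
Let $\L$ be the algebra of the principal block of parabolic category $\mathcal O$ for $\mathfrak{gl}_m\oplus\mathfrak{gl}_n\subset\mathfrak{gl}_{m+n}$. It is standard Koszul with duality. If $\min(m,n)=1$, then (H) holds \cite{Mad}, so $\G$ is formal and Koszul.

Let $m,n\geq2$. In the notation of \cite{BS}, consider the weights $\vee^{m-2}\,w\,\wedge^{n-2}$, where $w$ is one of
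$$a={\vee}{\vee}{\wedge}{\wedge},\qquad b={\wedge}{\vee}{\wedge}{\vee},\qquad c={\wedge}{\wedge}{\vee}{\vee}.$$
The graded decomposition numbers show that $\Delta_a$ is simple, and that $\Delta_c$ has composition factors $S_c$, $S_b$, $S_a$ in degrees $0$, $1$, $2$. They also show that $S_a$ occurs in $\Delta_b$ only in degree $1$, and that $\Delta_b$ is nonzero in degree $2$. Standard modules have simple socle \cite[Theorem 6.6]{BS}, so $\Hom(\Delta_a,\Delta_b)=0$.

The embedding $\Delta_a\to\Delta_c$ has weight $2$. It is not a sum of products of weight one maps, because these would factor through $\Delta_b$. By Corollary \ref{dual}(b), $\G$ is neither formal nor Koszul.
\end{example}

\end{document}
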